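\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\md}{\mathrm d}

\begin{document}

\title{Localized Pulses and Optimal Unbiased Free Energy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Free energy differences estimated from finite-time work measurements carry both statistical and systematic error. Thermodynamic geometry prescribes one protocol to reduce the variance of Bennett's acceptance ratio and another to reduce its bias. At duration $\tau$, both generally leave a bias of order $\tau^{-2}$. For two broad classes of Markov dynamics, we determine the asymptotic trade-off between these errors over all protocols, including discontinuous and rapidly oscillating ones. Adding one localized pulse, with amplitude of order $\tau^{-2/3}$, to the minimum-variance geodesic makes the estimator exactly unbiased without changing its leading-order variance. The additional variance is of order $\tau^{-4/3}$, and we prove that no protocol improves on either the exponent or the constant. The constant is set by the supra-Stokes' tensor and by the largest skewness that a weak pulse can give to the work. For a single relaxation time, an instantaneous step is an optimal pulse.
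\end{abstract}

\maketitle

\section{Introduction}

Predictions of binding affinities, solubilities, and phase boundaries are only as good as the free energy calculations behind them.\cite{Pohorille} One route to a free energy difference is to drive the system between the two states and record the work.\cite{Jarzynski,Crooks} When both directions are sampled, the standard estimator is Bennett's acceptance ratio (BAR).\cite{Bennett,Shirts} With finitely many samples BAR is biased, and Kim \emph{et al.}\ traced this bias to unequal dissipation in the two directions.\cite{Kim}

Both the variance and the bias depend on the driving protocol. For slow driving, the variance is reduced by following a geodesic of a thermodynamic metric,\cite{Length,Shenfeld} which is the friction tensor when relaxation is taken into account.\cite{SC} Blaber and Sivak\cite{BS,Review} extended this picture to the bias. They expressed its leading term through a rank-three \emph{supra-Stokes'} tensor and proposed the geodesics of the associated cubic Finsler metric as minimum-bias protocols. These protocols lower the coefficient of a bias of order $\tau^{-2}$, where $\tau$ is the duration, and raise the variance by a constant factor.

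Later work has derived tensors for all work cumulants of smooth protocols,\cite{Xu} related friction geodesics to optimal transport,\cite{ZD} and analyzed optimal dense annealing schedules.\cite{Syed} Higher-order response expansions have proved hard to optimize, since truncations can predict negative dissipation and time-local expansions diverge at jumps.\cite{DAmbrosia} The error of the one-sided Jarzynski estimator has been minimized numerically.\cite{Geiger,Beyer} Errors can also be reduced by changing the estimator,\cite{Hummer} the dynamics, or the definition of work.\cite{Escort,Asym,Lee} To our knowledge, it has remained open how small the bias of ordinary BAR can be made by the choice of protocol, and at what cost in variance.

We show that the bias can be made exactly zero at no leading-order cost. With $N$ samples, the least variance among unbiased protocols is
\begin{align}
N\,\mathrm{Var}\,\widehat{\Delta F}=\frac{2\mathcal L^2}{\tau}+\left(\frac{|\Gamma|}{S}\right)^{2/3}\tau^{-4/3}+o(\tau^{-4/3}) \ .
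\label{headline}
\end{align}
Here $\mathcal L$ is the thermodynamic length, $\Gamma$ is an integral of the supra-Stokes' tensor along the friction geodesic, and $S$ is a maximal skewness~\eqref{GammaS}. Equation~\eqref{headline} is one end of the full bias--variance frontier~\eqref{frontier}, for which we prove matching upper and lower bounds. We also correct the sample-size dependence of the bias given in Ref.~\onlinecite{BS}. For the breathing harmonic trap studied there, the Finsler geodesic removes about $4\%$ of the leading bias of the friction geodesic, while one small backward step removes all of it.

\section{Derivation}

We set $k_{\rm B}T=1$. The energy $E(x,\lambda)$ depends on control parameters $\lambda$ in a compact convex set $D\subset\mathbb R^d$, with conjugate forces $f=-\partial_\lambda E$. A protocol $\Lambda$ is a piecewise $C^1$ path in $D$ with finitely many jumps, equal to $\lambda_{\rm i}$ before time $0$ and to $\lambda_{\rm f}$ after time $\tau$. Its speed and the number and size of its jumps are unrestricted. The system is in equilibrium before time $0$. The reverse protocol $\Lambda^\dagger$ is $\lambda(\tau-t)$. We treat two classes of dynamics.

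\emph{Continuous control.} The state obeys the overdamped Langevin equation $\md x=-\nabla E\,\md t+\sqrt2\,\md\xi$ in any dimension, with Brownian motion $\xi$ and $E=E_0(x)-\lambda\cdot f(x)$. The functions $E_0$ and $f$ are smooth, with bounded derivatives of second and higher order, and $1,f_1,\dots,f_d$ are linearly independent. The potential is confining:
\begin{align}
(x-y)\cdot[\nabla E(x,\lambda)-\nabla E(y,\lambda)]\ge c|x-y|^2-C \ .
\label{confine}
\end{align}
This allows multiple wells.

\emph{Stepwise control.} The control changes only at integer times, and $\tau$ is an integer. The state space carries a reference probability measure $p_0$, and equilibrium is proportional to $e^{-E}p_0$. The energy may be nonlinear in $\lambda$. It is bounded together with its first two $\lambda$-derivatives, and $\mathrm{Var}_{p_0}[E(\cdot,\lambda)-E(\cdot,\lambda')]\ge c|\lambda-\lambda'|^2$. Between changes the state moves by a Markov kernel that obeys detailed balance, is uniformly Lipschitz in $\lambda$ in total variation, and has a density with respect to $p_0$ lying between two positive constants. Irreducible finite-state jump processes with smooth rates supply such kernels. In this class all measures of time live on the integers, and $\md t$ in a measure $v\,\md t$ or in a correlation integral means counting measure.

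Throughout, $c$ and $C$ are positive constants independent of the protocol and of $\tau$. Error terms are uniform over the protocols under consideration.

We fix an even number $N\ge2$ of independent work samples, half in each direction. The precision and accuracy of the BAR estimate are measured by
\begin{align}
V\equiv N\,\mathrm{Var}\,\widehat{\Delta F} \ ,\qquad
B\equiv\frac{12N^2}{3N-2}\left(\langle\widehat{\Delta F}\rangle-\Delta F\right) \ .
\end{align}

To accommodate jumps, we regard the protocol velocity as a vector measure $\mu=\md\lambda$. A \emph{pulse} $\sigma$ is any compactly supported measure of this type. In equilibrium at a fixed $\theta\in D$, with $\delta f=f-\langle f\rangle_\theta$, define
\begin{align}
Q_\theta(\sigma)\equiv\Big\langle\Big(\int\delta f(t)\cdot\md\sigma(t)\Big)^2\Big\rangle_\theta \ ,\qquad
K_\theta(\sigma)\equiv-\Big\langle\Big(\int\delta f(t)\cdot\md\sigma(t)\Big)^3\Big\rangle_\theta \ .
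\end{align}
The first is the usual quadratic form of weak driving.\cite{BD} We use the same letters for the associated symmetric bilinear and trilinear forms. Their low-frequency limits give the Stokes' and supra-Stokes' tensors,
\begin{align}
\zeta^{(1)}_{ij}=\frac12\int_{\mathbb R}\md t\,\langle\delta f_i(0)\delta f_j(t)\rangle_\theta \ ,\qquad
\zeta^{(2)}_{ijk}=-\frac13\int_{\mathbb R^2}\md t\,\md t'\,\langle\delta f_i(0)\delta f_j(t)\delta f_k(t')\rangle_\theta \ ,
\end{align}
which are the symmetrized tensors of Ref.~\onlinecite{BS}.

We assume that the action $\int_0^1\md s\,\gamma'\cdot\zeta^{(1)}(\gamma)\gamma'$ has a unique minimizer $\gamma$ among paths in $D$ from $\lambda_{\rm i}$ to $\lambda_{\rm f}$, and that $\gamma$ is $C^2$ and lies in the interior of $D$. The minimum is $\mathcal L^2>0$. The two other constants in \eqref{headline} are
\begin{align}
\Gamma\equiv3\int_0^1\md s\,\zeta^{(2)}_{ijk}(\gamma)\gamma_i'\gamma_j'\gamma_k' \ ,\qquad
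S\equiv\max_{0\le s\le1}S(\gamma(s)) \ ,\qquad
S(\theta)\equiv\sup_{\sigma\ne0}\frac{|K_\theta(\sigma)|}{Q_\theta(\sigma)^{3/2}} \ ,
\label{GammaS}
\end{align}
with repeated indices summed. Thus $S(\theta)$ is the largest skewness of the work done by a weak pulse applied at $\theta$.

An expansion in powers of $\dot\lambda$ cannot compare all protocols, because it fails at jumps. We instead expand in the norm
\begin{align}
\|\sigma\|\equiv\sup\Big\{\int g\cdot\md\sigma:\ \int\md t\,(|g|^2+|\dot g|^2)\le1\Big\} \ .
\end{align}
Let $\chi_j$ be the hat function on the window $I_j=[j-1,j+1]$, so that $\sum_{j\in\mathbb Z}\chi_j=1$. Let $|\sigma|_p$ be the $\ell^p$ norm of the sequence $\|\chi_j\sigma\|$. We use three elementary facts: $|\sigma|_2$ is equivalent to $\|\sigma\|$; $|v\,\md t|_p\le C\|v\|_{L^p}$; and $\|h\sigma\|\le C\sup_I(|h|+|\dot h|)\,\|\sigma\|$ when $\sigma$ is supported in an interval $I$.

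Appendix~\ref{app:mixing} proves three estimates for both classes of dynamics. First, the work $W$ of every protocol satisfies, for $2\le p<\infty$,
\begin{align}
c\|\mu\|\le\langle|W-\langle W\rangle|^p\rangle^{1/p}\le C_p\|\mu\| \ ,\qquad\text{and likewise}\qquad
c\|\sigma\|^2\le Q_\theta(\sigma)\le C\|\sigma\|^2 \ .
\label{size}
\end{align}
Next, let $n=2$ or $3$, let $\sigma_1,\dots,\sigma_n$ be supported in windows $I_{j_1},\dots,I_{j_n}$, and put $r=\max|j_a-j_{a'}|$. Write $\kappa_\Lambda$ for the joint cumulant of the variables $w(\sigma_a)=-\int f\cdot\md\sigma_a$ under $\Lambda$, and $\kappa_\theta$ for its equilibrium value at $\theta$. (For stepwise control, $f$ is averaged along each step, so that $W=w(\mu)$ in both classes.) Then
\begin{align}
|\kappa_\Lambda|&\le Ce^{-cr}\prod_a\|\sigma_a\| \ ,\label{decay}\\
|\kappa_\Lambda-\kappa_\theta|&\le C\delta^{15/16}e^{-cr}\prod_a\|\sigma_a\| \ .\label{compare}
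\end{align}
The last bound requires $\|\lambda-\theta\|_{L^2(I_j)}\le\delta$ whenever $|j-j_1|\le3\ln^2\delta$. Applied to constant protocols, these estimates show that $Q_\theta$, $K_\theta$, $\zeta^{(1)}$, and $\zeta^{(2)}$ are bounded and H\"older continuous in $\theta$ with exponent $15/16$. They also show that $\zeta^{(1)}$ is positive definite and that $S(\theta)$ is finite and continuous.

Let $\kappa_n$ and $\kappa_n^\dagger$ be the cumulants of the forward and reverse work. From \eqref{size} and the Crooks relation, Appendix~\ref{app:bar} obtains
\begin{align}
V\ge c\|\mu\|^2
\label{coercive}
\end{align}
for every protocol, and for small $\|\mu\|$,
\begin{align}
V=\tfrac12(\kappa_2+\kappa_2^\dagger)+O(\|\mu\|^4) \ ,\qquad
B=\tfrac12(\kappa_3-\kappa_3^\dagger)+O(\|\mu\|^5) \ .
\label{VB}
\end{align}

By \eqref{coercive}, any protocol with $V\le3\mathcal L^2/\tau$ has $\|\mu\|^2\le C/\tau$, which we assume from now on. Such a protocol changes little, in mean square, over blocks of length $\ell=\lceil\tau^{1/5}\rceil$. Choose a smooth $\eta\ge0$, supported in $[-1,1]$ and nonincreasing on $[0,1]$, such that the functions $\eta_\alpha(t)=\eta(t/\ell-\alpha)$, $\alpha\in\mathbb Z$, satisfy $\sum_\alpha\eta_\alpha^2=1$. Then $\int\eta_\alpha^2\,\md t=\ell$. The block velocities and positions are
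\begin{align}
v_\alpha\equiv\frac1\ell\int\eta_\alpha^2\,\md\mu \ ,\qquad
\theta_\alpha\equiv\lambda_{\rm i}+\ell\sum_{\alpha'<\alpha}v_{\alpha'} \ .
\end{align}
Integration by parts shows that $\theta_\alpha$ is a weighted average of $\lambda(t)$ over $[(\alpha-1)\ell,\alpha\ell]$, so $\theta_\alpha\in D$.

Take a window $I_j$ within distance $O(\ell)$ of block $\alpha$, and a function $h$ of unit $L^2$ norm supported in it. Integrating by parts again gives $\int h\cdot(\lambda-\theta_\alpha)\,\md t=\int g\cdot\md\mu$, where $g$ is supported on a length $O(\ell)$ and $\sup|g|+\|\dot g\|_{L^2}\le C$. Hence
\begin{align}
\|\lambda-\theta_\alpha\|_{L^2(I_j)}\le C\ell^{1/2}\|\mu\|=O(\tau^{-2/5}) \ .
\end{align}

We expand each cumulant of $W$ over windows, insert $\sum_\alpha\eta_\alpha^2$ in its first argument, and apply \eqref{compare} with $\theta=\theta_\alpha$. Since $\delta^{15/16}=O(\tau^{-3/8})$, the total error in $\kappa_n$ is $O(\tau^{-3/8}|\mu|_n^n)$. Reversing the protocol reflects $\mu$ in time and changes its sign. Equilibrium is invariant under the reflection, so the quadratic expression is unchanged and the cubic one changes sign. With $Q_\alpha=Q_{\theta_\alpha}$ and $K_\alpha=K_{\theta_\alpha}$, Eq.~\eqref{VB} becomes
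\begin{subequations}
\label{frozen}
\begin{align}
V&=\sum_\alpha Q_\alpha(\eta_\alpha^2\mu,\mu)+O(\tau^{-11/8}) \ ,\label{frozenV}\\
B&=\mathcal K(\mu,\mu,\mu)+O\big(\tau^{-3/8}|\mu|_3^3+\tau^{-5/2}\big) \ ,\label{frozenB}
\end{align}
\end{subequations}
where $\mathcal K(\sigma_1,\sigma_2,\sigma_3)\equiv\sum_\alpha K_\alpha(\eta_\alpha^2\sigma_1,\sigma_2,\sigma_3)$. By \eqref{decay} and H\"older's inequality,
\begin{align}
|\mathcal K(\sigma_1,\sigma_2,\sigma_3)|\le C|\sigma_1|_{p_1}|\sigma_2|_{p_2}|\sigma_3|_{p_3}\qquad\text{when}\quad\sum_a1/p_a=1 \ .
\label{holder}
\end{align}

\section{Next-order contribution to the variance}

We now split the variance into the action of a slow path and the cost of the remaining fast motion. The first step is a localization identity familiar from Schr\"odinger operators.\cite{IMS} By detailed balance, the force covariance matrix $G_\alpha(t)$ at $\theta_\alpha$ is symmetric and even in $t$. Therefore
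\begin{align}
Q_\alpha(\eta_\alpha^2\mu,\mu)-Q_\alpha(\eta_\alpha\mu)=\frac12\iint[\eta_\alpha(t)-\eta_\alpha(t')]^2\,\md\mu(t)\cdot G_\alpha(t-t')\,\md\mu(t') \ .
\label{ims}
\end{align}
On a pair of windows $I_j\times I_{j'}$ at distance $r$, write $\eta_\alpha(t)-\eta_\alpha(t')$ as $[\eta_\alpha(t)-\eta_\alpha(j)]-[\eta_\alpha(t')-\eta_\alpha(j)]$. Each bracket is a multiplier of norm at most $C(1+r)/\ell$, and only boundedly many $\alpha$ contribute to each pair. By \eqref{decay}, the sum of \eqref{ims} over $\alpha$ is $O(\ell^{-2}\|\mu\|^2)=O(\tau^{-7/5})$. The same argument shows that moving one factor $\eta_\alpha$ between two arguments of $Q_\theta$ or $K_\theta$ changes the form by $O(1/\ell)$ in norm.

Within each block, define the fast motion $\nu_\alpha$ by
\begin{align}
\eta_\alpha\mu=\eta_\alpha v_\alpha\,\md t+\nu_\alpha \ ,\qquad\text{so that}\qquad\int\eta_\alpha\,\md\nu_\alpha=0 \ .
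\label{split}
\end{align}
Since $G_\alpha$ is even and decays exponentially, Taylor's theorem shows that $G_\alpha*\eta_\alpha-2\zeta^{(1)}(\theta_\alpha)\eta_\alpha$ and its derivative are $O(\ell^{-3/2})$ in $L^2$. Thus for every $\sigma$,
\begin{align}
Q_\alpha(\eta_\alpha v_\alpha\,\md t,\sigma)=2v_\alpha\cdot\zeta^{(1)}(\theta_\alpha)\int\eta_\alpha\,\md\sigma+O\big(\ell^{-3/2}|v_\alpha|\,\|\sigma\|\big) \ .
\end{align}
The main term vanishes for $\sigma=\nu_\alpha$. Using $|v_\alpha|\le C\ell^{-1/2}\|\eta_\alpha\mu\|$ and $\sum_\alpha\|\eta_\alpha\mu\|^2\le C\|\mu\|^2$, the errors again sum to $O(\tau^{-7/5})$. We obtain
\begin{align}
V=2\ell\sum_\alpha v_\alpha\cdot\zeta^{(1)}(\theta_\alpha)v_\alpha+q+O(\tau^{-11/8}) \ ,\qquad q\equiv\sum_\alpha Q_\alpha(\nu_\alpha)\ge0 \ .
\label{Vsplit}
\end{align}

Let $\theta(t)$ be the polygon with $\theta(\alpha\ell)=\theta_\alpha$. It joins $\lambda_{\rm i}$ to $\lambda_{\rm f}$ within $D$ during $[0,\tau']$, where $\tau'=\tau+2\ell$. Write $|\dot\theta|_\zeta$ for its speed in the friction metric. Its edges have length $O(\tau^{-2/5})$, so by H\"older continuity the first term of \eqref{Vsplit} is $2\int|\dot\theta|_\zeta^2\,\md t+O(\tau^{-11/8})$. Its length $\int|\dot\theta|_\zeta\,\md t$ is at least $\mathcal L$. Completing the square gives
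\begin{align}
V\ge\frac{2\mathcal L^2}{\tau}+2\int_0^{\tau'}\md t\left(|\dot\theta|_\zeta-\frac{\mathcal L}{\tau'}\right)^2+q-O(\tau^{-11/8}) \ .
\label{Vlower}
\end{align}
In particular, no protocol has a variance below $2\mathcal L^2/\tau-o(\tau^{-4/3})$. Any variance in excess of $2\mathcal L^2/\tau$ must pay for both uneven slow motion and fast motion.

\section{Precision and accuracy of optimal protocols}

Fix $\rho\ge0$ and consider all protocols within the variance budget
\begin{align}
V\le\frac{2\mathcal L^2}{\tau}+\rho\,\tau^{-4/3} \ .
\label{budget}
\end{align}
We first show that their slow motion cannot change the leading bias. By \eqref{Vlower}, $q\le(\rho+o(1))\tau^{-4/3}$, and the speed deviation $h=|\dot\theta|_\zeta-\mathcal L/\tau'$ has $\|h\|_{L^2}=O(\tau^{-2/3})$. The polygon keeps each velocity for a time $\ell$, so
\begin{align}
\sup|h|\le C\big(\tau^{-1}+\ell^{-1/2}\|h\|_{L^2}\big)=o(\tau^{-2/3}) \ ,\qquad\int_0^{\tau'}|h|^3\,\md t=o(\tau^{-2}) \ .
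\label{cube}
\end{align}

The rescaled polygons $s\mapsto\theta(\tau's)$ have actions tending to $\mathcal L^2$. By compactness, lower semicontinuity, and uniqueness of the minimizer, they converge uniformly to $\gamma$, with derivatives converging weakly in $L^2$. Convergence of the actions makes this convergence strong. By \eqref{cube} the cubes of their speeds are uniformly integrable, so the derivatives also converge in $L^3$. In unscaled terms, $\|\dot\theta-g\|_{L^3}=o(\tau^{-2/3})$, where $g(t)=\gamma'(t/\tau)/\tau$ on $[0,\tau]$ and $g=0$ elsewhere.

Multiplying \eqref{split} by $\eta_\alpha$ and summing gives
\begin{align}
\mu=v\,\md t+\nu \ ,\qquad v\equiv\sum_\alpha\eta_\alpha^2v_\alpha \ ,\qquad\nu\equiv\sum_\alpha\eta_\alpha\nu_\alpha \ .
\end{align}
Here $v(t)$ is a convex combination of $\dot\theta(t)$ and $\dot\theta(t+\ell)$, so $\|v-g\|_{L^3}=o(\tau^{-2/3})$. Also $|g\,\md t|_p=O(\tau^{1/p-1})$, and \eqref{size} gives $|\nu|_3\le|\nu|_2\le Cq^{1/2}=O(\tau^{-2/3})$.

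The error in \eqref{frozenB} is therefore $o(\tau^{-2})$, and by \eqref{holder} so is the effect of replacing $v$ by $g$. Mixed terms with two factors of $g$ are $O(\tau^{-13/6})$, using exponents $(4,4,2)$. Those with one factor are $O(\tau^{-7/3})$, using $(\infty,2,2)$. Finally, decay of correlations and convergence of the polygons show that the term with three factors of $g$ is $(\Gamma+o(1))/\tau^2$. Hence
\begin{align}
\tau^2B=\Gamma+\tau^2\mathcal K(\nu,\nu,\nu)+o(1) \ .
\label{Bsplit}
\end{align}

It remains to bound the fast contribution with the sharp constant. For any set $J$ of blocks, put $\nu_J=\sum_{\alpha\in J}\eta_\alpha\nu_\alpha$ and $q_J=\sum_\alpha Q_\alpha(\eta_\alpha\nu_J)$. Forms on neighboring blocks differ by $o(1)$ in norm, and factors $\eta_\alpha$ can be moved between arguments at cost $O(1/\ell)$. Therefore
\begin{align}
q_J=\sum_{\alpha'\in J}\ \sum_{|\alpha-\alpha'|\le1}Q_\alpha(\eta_\alpha\eta_{\alpha'}\nu_{\alpha'},\eta_\alpha\nu_J)
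=\sum_{\alpha'\in J}Q_{\alpha'}(\nu_{\alpha'},\eta_{\alpha'}\nu_J)+o(q)\le\sqrt{q\,q_J}+o(q) \ ,
\end{align}
by the Cauchy--Schwarz inequality. So $q_J\le(1+o(1))q$, uniformly in $J$. Applying this to the set of all blocks, and to $J(\alpha)=\{\alpha-2,\dots,\alpha+2\}$, gives
\begin{align}
\sum_\alpha Q_\alpha(\eta_\alpha\nu)\le(1+o(1))q \ ,\qquad
Q_\alpha(\nu_{J(\alpha)})=q_{J(\alpha)}+o(q)\le(1+o(1))q \ .
\label{two}
\end{align}
The measures $\nu$ and $\nu_{J(\alpha)}$ agree within distance $\ell$ of the support of $\eta_\alpha$. Moving one factor $\eta_\alpha$ and using \eqref{decay}, we find
\begin{align}
\mathcal K(\nu,\nu,\nu)=\sum_\alpha K_\alpha(\eta_\alpha\nu,\eta_\alpha\nu,\nu_{J(\alpha)})+o(q^{3/2}) \ .
\end{align}

A theorem of Banach\cite{Banach} states that the norm of a symmetric multilinear form on a real inner-product space equals the supremum of its absolute value over equal unit arguments. With the inner product $Q_\alpha$, it gives $|K_\alpha(\sigma,\sigma,\sigma')|\le S(\theta_\alpha)Q_\alpha(\sigma)Q_\alpha(\sigma')^{1/2}$. Since $S(\theta_\alpha)\le S+o(1)$, Eq.~\eqref{two} yields $|\mathcal K(\nu,\nu,\nu)|\le(S+o(1))q^{3/2}$. Substituting in \eqref{Bsplit}, we conclude that \emph{every protocol within the budget \eqref{budget} obeys}
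\begin{align}
|\tau^2B-\Gamma|\le S\rho^{3/2}+o(1) \ .
\label{cusp}
\end{align}

One pulse suffices to fill this range. Let $b$ satisfy $|b-\Gamma|<S\rho^{3/2}$. By \eqref{GammaS} and continuity, there are $\rho'<\rho$, a point $\theta_*=\gamma(s_*)$ with $0<s_*<1$, and a pulse $\sigma$ such that $Q_{\theta_*}(\sigma)=1$ and $|K_{\theta_*}(\sigma)|\rho'^{3/2}>|b-\Gamma|$. Put $u(t)=\sigma((-\infty,t])$ and $t_*=\lfloor s_*\tau\rfloor$. For $z^2\le\rho'$ and $0\le t\le\tau$, take
\begin{align}
\lambda(t)=\gamma(t/\tau)+z\,\tau^{-2/3}\left[u(t-t_*)-u(\infty)\,\frac t\tau\right] \ ,
\label{protocol}
\end{align}
sampled at integer times for stepwise control. For large $\tau$ this path lies in $D$ and has the correct endpoints.

We insert \eqref{protocol} in \eqref{frozen}. Its velocity is the pulse plus a smooth part $g+O(\tau^{-5/3})$, and the $\theta_\alpha$ follow the geodesic to within $O(\tau^{-2/3})$. In \eqref{frozenV} the smooth part gives $2\mathcal L^2/\tau+O(\tau^{-13/8})$. The mixed terms are $O(\tau^{-5/3})$, because the pulse occupies boundedly many windows. The mixed terms in \eqref{frozenB} are $o(\tau^{-2})$ as before. Uniformly in $z$,
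\begin{align}
V=\frac{2\mathcal L^2}{\tau}+\big(z^2+o(1)\big)\tau^{-4/3} \ ,\qquad
\tau^2B=\Gamma+z^3K_{\theta_*}(\sigma)+o(1) \ .
\label{pulse}
\end{align}

At fixed $\tau$ the exact bias is continuous in $z$. Indeed, the work distributions vary continuously with $z$ and have bounded moments, and BAR is a Lipschitz function of the samples (Appendix~\ref{app:bar}). By \eqref{pulse}, $\tau^2B-b$ has opposite signs at $z=\pm\sqrt{\rho'}$ for large $\tau$. By the intermediate value theorem, \emph{if $|b-\Gamma|<S\rho^{3/2}$, then for every sufficiently large $\tau$ some protocol within the budget \eqref{budget} has exactly $\tau^2B=b$.}

Suppose the geodesic has a leading-order bias, $\Gamma\ne0$. Then $S>0$, since $K_\theta\equiv0$ implies $\zeta^{(2)}(\theta)=0$. Combining the two italicized statements with \eqref{Vlower} gives our main result: for every tolerance $b\ge0$,
\begin{align}
\inf_{\Lambda:\ |B|\le b/\tau^2}V=\frac{2\mathcal L^2}{\tau}+\left(\frac{\max\{|\Gamma|-b,0\}}{S}\right)^{2/3}\tau^{-4/3}+o(\tau^{-4/3}) \ .
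\label{frontier}
\end{align}
The case $b=0$ is \eqref{headline}.

The displayed coefficients do not depend on $N$, although the exact root $z$ may. The root for $N=2$ makes the forward and reverse dissipation equal. By \eqref{biasN}, that single protocol has bias $O(\tau^{-5/2})$ at every fixed sample size. For continuous control the pulse may also be taken smooth, so that the protocol speed tends to zero everywhere.

The optimal pulse is explicit when there is one control parameter and $\delta f$ relaxes as a single mode. Appendix~\ref{app:trap} proves that then
\begin{align}
S(\theta)=\frac{|\langle\delta f^3\rangle_\theta|}{\langle\delta f^2\rangle_\theta^{3/2}} \ ,
\label{skew}
\end{align}
and that an instantaneous step attains the supremum. The resulting rule is to follow the friction geodesic and take one step where the force is most skewed. To leading order its size satisfies $\langle\delta f^3\rangle(\Delta\lambda)^3=\Gamma/\tau^2$.

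As an illustration, take the breathing harmonic trap of Ref.~\onlinecite{BS}, with stiffness $k$ lowered from $1$ to $1/16$ and slowest relaxation time $t_{\rm f}=8$. The friction geodesic has $\tau V\to18$ and $\tau^2B\to-810$. The Finsler geodesic has $\tau V\to18.3$ and $\tau^2B\to-775$, to three figures. The friction geodesic with one upward step $\Delta k/k\simeq2.33\,(t_{\rm f}/\tau)^{2/3}$ has $\tau V\to18$ and $B=0$. Its relative excess variance is asymptotically $1.21\,(t_{\rm f}/\tau)^{1/3}$, the least possible.

\section{Discussion}

We have determined the asymptotic bias--variance frontier of BAR~\eqref{frontier} and constructed protocols that approach it~\eqref{protocol}. The supra-Stokes' tensor fixes how much bias must be cancelled, but its geodesics do not in general minimize the bias. The cost of the cancellation is set by the full time-dependent correlation functions, through $S$.

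The exponents have a simple origin. A pulse of amplitude $a$ adds of order $a^2$ to the variance and $a^3$ to the bias. Cancelling a bias of order $\tau^{-2}$ therefore costs a variance of order $\tau^{-4/3}$. Sharing the task among $n$ separated pulses multiplies the cost by $n^{1/3}$, so it pays to concentrate it. A similar competition between two powers underlies constraint-driven condensation.\cite{Condense} The interior step differs from the endpoint jumps of minimum-work protocols,\cite{Schmiedl} which serve to lower the dissipation. Interior jumps have also been found numerically in a trade-off between dissipation and work fluctuations in a quantum dot.\cite{Kurokawa}

The results are asymptotic in $\tau$ for a fixed system, and the relative cost $\tau^{-1/3}$ decays slowly. Equilibrium correlations give the pulse amplitude only to leading order, so exact cancellation requires tuning one number. The added variance also exceeds the squared bias that it removes. The pulse is therefore useful when systematic error is the constraint, as when very many estimates are averaged, and does not lower the mean squared error of a single estimate. Our proofs do not cover continuous control of underdamped dynamics or of energies nonlinear in $\lambda$.

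\appendix

\section{Single Relaxation Time and the Breathing Trap}
\label{app:trap}

Let $d=1$, and suppose that in equilibrium the mean of $\delta f(t)$ given $x(0)$ is $e^{-t/t_{\rm r}}\delta f(0)$ for $t\ge0$. Rescale time so that $t_{\rm r}=1$. The two-time correlation is $\langle\delta f^2\rangle e^{-|t|}$. Conditioning on the middle time and using reversibility, the three-time correlation for $t_1\le t_2\le t_3$ is $\langle\delta f^3\rangle e^{-(t_3-t_1)}$. These kernels are continuous, so it suffices to bound the skewness for pulses with a smooth density.

Put $\phi=\frac12e^{-|\cdot|}*\sigma$. Then $\md\sigma=(\phi-\ddot\phi)\,\md t$, and
\begin{align}
\int_{-\infty}^te^{-(t-t')}\md\sigma(t')=\phi-\dot\phi \ ,\qquad
\int_t^\infty e^{-(t'-t)}\md\sigma(t')=\phi+\dot\phi \ .
\end{align}
With $H=\int(\phi^2+\dot\phi^2)\,\md t$, integration by parts gives $Q=2\langle\delta f^2\rangle H$ and
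\begin{align}
K=-6\langle\delta f^3\rangle\int(\phi^2-\dot\phi^2)(\phi-\ddot\phi)\,\md t=-6\langle\delta f^3\rangle\int\phi\,(\phi^2+\dot\phi^2)\,\md t \ .
\end{align}
Let $h=\sup\phi\ge0$. Since $\phi$ passes from $0$ to $h$ and back,
\begin{align}
\int(h-\phi)(\phi^2+\dot\phi^2)\,\md t\ge2\int(h-\phi)|\phi\dot\phi|\,\md t\ge4\int_0^h(h-y)y\,\md y=\tfrac23h^3 \ .
\end{align}
Therefore $\int\phi(\phi^2+\dot\phi^2)\,\md t\le hH-\frac23h^3\le\frac{\sqrt2}3H^{3/2}$. The same holds for $-\phi$, so $|K|\le|\langle\delta f^3\rangle|(2H)^{3/2}$. This is the upper bound in \eqref{skew}, and a single atom $\sigma$ attains it.

The breathing trap has $E=kx^2/2$ and $f=-x^2/2$, with $D$ a compact interval of positive stiffnesses. The force relaxes as a single mode with $t_{\rm r}=1/(2k)$, and
\begin{align}
\langle\delta f^2\rangle=\frac1{2k^2} \ ,\quad\langle\delta f^3\rangle=-\frac1{k^3} \ ,\quad
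\zeta^{(1)}=\frac1{4k^3} \ ,\quad\zeta^{(2)}=\frac1{2k^5} \ ,\quad S=2\sqrt2 \ .
\end{align}
The friction geodesic is linear in $y=k^{-1/2}$. With $\Delta y=y_{\rm f}-y_{\rm i}$, this gives $\mathcal L=|\Delta y|$ and $\Gamma=-6(\Delta y)^3(y_{\rm i}+y_{\rm f})$. The step and the least unbiased variance are
\begin{align}
\frac{\Delta k}{k}\simeq\Delta y\,[6(y_{\rm i}+y_{\rm f})]^{1/3}\tau^{-2/3} \ ,\qquad
V=\frac{2(\Delta y)^2}{\tau}\left[1+\left(\frac{9(y_{\rm i}+y_{\rm f})^2}{16\,\tau}\right)^{1/3}+o(\tau^{-1/3})\right] \ .
\end{align}
The step opposes the overall change in $k$ and may be placed at any interior point of the geodesic.

The Finsler geodesic of Ref.~\onlinecite{BS} is linear in $k^{-2/3}$. With $A=k_{\rm f}^{-2/3}-k_{\rm i}^{-2/3}$, Eq.~\eqref{frozen} gives $\tau V\to\frac94A(k_{\rm f}^{-1/3}-k_{\rm i}^{-1/3})$ and $\tau^2B\to-\frac{81}{16}A^3$. The numbers in the main text are evaluations of these formulas.

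\section{Uniform Mixing Estimates}
\label{app:mixing}

We prove \eqref{size}--\eqref{compare} for protocols in $D$ with arbitrary endpoints, starting with continuous control. Condition~\eqref{confine} and It\^o's formula bound all moments of $x(t)$ uniformly. They also bound its conditional moments by polynomials in any earlier state.

A measure supported in $I_j$ can be written as an atom of mass $a$ at $j$ plus $\md u$, where $u$ is supported in $I_j$ and $|a|+\|u\|_{L^2}\le C\|\sigma\|$. Then
\begin{align}
w(\sigma)=-a\cdot f(x(j))+\int u(t)\cdot\md f(x(t)) \ .
\end{align}
By It\^o's formula and the Burkholder--Davis--Gundy inequality, the $p$th absolute moment of $w(\sigma)/\|\sigma\|$, given the path up to time $j-1$, is at most $C_p(1+|x(j-1)|)^{2p}$.

\emph{Decay.} Couple two copies of the driven process by reflection.\cite{LR} By \eqref{confine} and the Hessian bound, their separation $X$ obeys $\md X\le(C-cX)\,\md t+2\sqrt2\,\md\xi'$ until they meet, where $\xi'$ is a scalar Brownian motion. Comparison with an Ornstein--Uhlenbeck process bounds the probability of not meeting within time $t$ by $C(1+X_0)e^{-ct}$.

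Let $Y$ be a product of at most three variables $w(\sigma_a)/\|\sigma_a\|$, all supported after time $s+t$. The coupling and the Cauchy--Schwarz inequality give
\begin{align}
\big|\langle Y\,|\,x(s)\rangle-\langle Y\rangle\big|\le Ce^{-ct}(1+|x(s)|)^C \ .
\label{forget}
\end{align}
A second or third cumulant is a covariance across the largest gap between its windows, which has length at least $r/2-2$. This proves \eqref{decay}.

\emph{Comparison.} We may take $\delta$ small. Put $R=\ln^2\delta$. If $r>R$, then \eqref{compare} follows from \eqref{decay}. Otherwise, introduce a process that is in equilibrium at $\theta$ until time $j_1-2R$ and follows $\Lambda$ afterward. By the coupling, its averages of the relevant products $Y$ differ from those under $\Lambda$ by $O(e^{-cR})$.

By Girsanov's theorem, the relative entropy of this process with respect to the equilibrium process, up to time $j_1+R+1$, is $D_{\rm KL}\le CR\delta^2$. For any two laws, the Hellinger bound gives
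\begin{align}
|\langle Y\rangle-\langle Y\rangle'|^2\le2\big(\langle Y^2\rangle+\langle Y^2\rangle'\big)D_{\rm KL} \ .
\end{align}
Hence $|\kappa_\Lambda-\kappa_\theta|\le C\delta|\ln\delta|\prod_a\|\sigma_a\|$. The geometric mean of this bound and \eqref{decay}, with weights $31/32$ and $1/32$, gives \eqref{compare}.

\emph{Upper bounds in \eqref{size}.} Write $w(\sigma)-\langle w(\sigma)\rangle$ as a sum of martingale differences over unit time steps. By \eqref{forget} and the moment bound, the $n$th difference has $L^p$ norm at most $C_p\sum_je^{-c|j-n|}\|\chi_j\sigma\|$. The inequalities of Burkholder, Minkowski, and Young then bound the $L^p$ norm of the sum by $C_p|\sigma|_2$.

\emph{Lower bounds in \eqref{size}.} Let $m_t(x)$ be the mean of $-\int_{(t,\infty)}f\cdot\md\sigma$ given $x(t)=x$. The backward equation and It\^o's isometry give
\begin{align}
\md_tm=f\cdot\md\sigma-(\nabla^2m-\nabla E\cdot\nabla m)\,\md t \ ,\qquad
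\mathrm{Var}\,w(\sigma)=2\int_{\mathbb R}\md t\,\langle|\nabla m_t(x(t))|^2\rangle \ .
\label{backward}
\end{align}
By linear independence there are smooth functions $\varphi_i$, supported in a ball $\Omega$, with $\int\varphi_i\,\md x=0$ and $\int\varphi_if_j\,\md x=\delta_{ij}$. Testing the backward equation against them gives $\md\sigma=\md\psi-h\,\md t$, where
\begin{align}
\psi_i(t)=\int\varphi_i\,m_t\,\md x \ ,\qquad h_i(t)=\int(\nabla\varphi_i+\varphi_i\nabla E)\cdot\nabla m_t\,\md x \ .
\end{align}
The Poincar\'e inequality on $\Omega$ gives $|\psi|^2+|h|^2\le C\int_\Omega|\nabla m_t|^2\,\md x$.

The density of $x(t)$ is uniformly bounded below on $\Omega$. To see this, note that $x(t-1)$ lies in a fixed ball with probability at least $1/2$, and that the unit-time transition density has a positive lower bound on compact sets depending only on a local bound for the drift.\cite{Aronson} Thus \eqref{backward} implies $\|\sigma\|^2\le\int(|\psi|^2+|h|^2)\,\md t\le C\,\mathrm{Var}\,w(\sigma)$. Taking $\sigma=\mu$, or taking a constant protocol, proves \eqref{size}.

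\emph{Stepwise control.} Here $\|\sigma\|^2$ is equivalent to the sum of the squared atoms, and the normalized window variables are bounded. The lower bound on the kernel couples two copies with a fixed probability at each step, which gives \eqref{forget}. In the comparison, the two path laws differ by $O(R\delta)$ in total variation and the forces differ by $O(\delta)$. The proofs of \eqref{decay}, \eqref{compare}, and the upper bounds are otherwise unchanged.

For the lower bound, condition on the states at odd times. The states at even times are then independent, with densities bounded below relative to $p_0$. Hence $\mathrm{Var}\,W\ge c\sum_{j\ \rm even}|\Delta\lambda_j|^2$, and likewise for odd $j$. The same argument applies to $Q_\theta$, since letting $\lambda'\to\lambda$ in the variance assumption gives $\mathrm{Var}_{p_0}(a\cdot f)\ge c|a|^2$.

\section{Finite-Sample Error of the Acceptance Ratio}
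\label{app:bar}

Let $Z_+=W-\Delta F$ be the forward excess work $W_{\rm ex}$, and let $Z_-$ be minus the reverse excess work. The Crooks relation\cite{Crooks} says that the law of $Z_-$ is $e^{-z}$ times the law of $Z_+$. Given $N/2$ samples $Z_a$ of each, the BAR error $\epsilon=\widehat{\Delta F}-\Delta F$ is the unique root of
\begin{align}
\sum_{a=1}^N\tanh\frac{Z_a-\epsilon}{2}=0 \ .
\label{root}
\end{align}
The root increases with each sample and moves with a common shift of all samples. It is therefore $1$-Lipschitz in the maximum norm, and $|\epsilon|\le Z_*\equiv\max_a|Z_a|$.

Write $\omega=\|\mu\|$. The second- and fourth-moment bounds in \eqref{size} show that the positive and negative parts of $Z_\pm-\langle Z_\pm\rangle$ each have mean at least $c\omega$. By the Paley--Zygmund inequality, each part exceeds $c\omega$ with probability at least $c$, for a smaller $c$. Let $\epsilon_0$ be the root when every sample equals its mean. Then each of the events $\epsilon\ge\epsilon_0+c\omega$ and $\epsilon\le\epsilon_0-c\omega$ has probability at least $c^N$. This proves \eqref{coercive}.

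Next we bound $m=\langle Z_+\rangle\ge0$. The Crooks relation gives $P(Z_-\ge m/2)\ge e^{-3m/2}P(|Z_+-m|\le m/2)$. Since $\langle Z_-\rangle\le0$, Chebyshev's inequality applied to both sides yields
\begin{align}
m^2\le C\omega^2\big(1+e^{3m/2}\big) \ .
\end{align}
For small $\omega$ this excludes $m=1$. The same holds for the protocols $\lambda_{\rm i}+s(\lambda-\lambda_{\rm i})$ with $0\le s\le1$, along which $m$ varies continuously from zero. So $m<1$, and then $m\le C\omega$. The reverse protocol is treated in the same way. Hence $\langle|Z_\pm|^p\rangle=O(\omega^p)$ for all $p$.

Let $M$ be the equal mixture of the two laws, with moments $M_n$. The law of $Z_\pm$ is $[1\pm\tanh(z/2)]M$. Using $\tanh(z/2)=z/2-z^3/24+O(|z|^5)$, valid for all $z$, together with normalization gives
\begin{align}
M_1=\tfrac1{12}M_3+O(\omega^5) \ ,\qquad\langle Z_\pm\rangle=\pm\tfrac12M_2+O(\omega^3) \ ,\qquad\langle Z_\pm^2\rangle=M_2+O(\omega^3) \ .
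\label{moments}
\end{align}
It follows that $\frac12(\kappa_3-\kappa_3^\dagger)=M_3+O(\omega^5)$. The same expansion in \eqref{root} gives, with $\bar Z$ the sample mean,
\begin{align}
\epsilon=\bar Z-\frac1{12N}\sum_a(Z_a-\bar Z)^3+O(Z_*^5) \ .
\label{expand}
\end{align}
Thus $\mathrm{Var}\,\epsilon=\mathrm{Var}\,\bar Z+O(\omega^4)$, which is the first part of \eqref{VB}.

In the sum in \eqref{expand}, each $Z_a^3$ has coefficient $1-3/N+2/N^2$. The remaining terms are multiples of $\sum_{a\ne a'}Z_a^2Z_{a'}$ and of the sum over distinct triples. By \eqref{moments}, the first sum has mean $O(\omega^5)$, because the leading contributions from the two directions cancel. The second has mean $O(\omega^6)$. Since $\langle\bar Z\rangle=M_1$,
\begin{align}
\langle\epsilon\rangle=\frac{3N-2}{12N^2}M_3+O(\omega^5)=\frac{3N-2}{2N^2}\big(\langle W_{\rm ex}\rangle_\Lambda-\langle W_{\rm ex}\rangle_{\Lambda^\dagger}\big)+O(\omega^5) \ ,
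\label{biasN}
\end{align}
which completes \eqref{VB}. The last prefactor exceeds the value $1/(2N)$ in Ref.~\onlinecite{BS} by the factor $3-2/N$. As a check, for $N=2$ Eq.~\eqref{root} gives $\epsilon=\bar Z$, so the bias is exactly half the difference in dissipation.

\end{document}
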